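\documentclass[twoside]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newcommand{\mh}{\mathbb}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\al}{\mathfrak a}
\newcommand{\ch}{\mr{ch}}
\newcommand{\Tr}{\mr{Tr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{center}
\huge A geometric proof of the comparison theorem for the
periodic cyclic homology of Hecke algebras\\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{minipage}{12cm}
\textbf{Abstract.}
We give an elementary proof of Solleveld's theorem that an affine
Hecke algebra and its Schwartz completion have the same periodic
cyclic homology. The inverse of the comparison map is the character
of an explicit operator on the apartment. The proof uses no
representation theory, and it allows complex parameters.
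\end{minipage}
\\[1cm]

\noindent
The group algebra of a lattice $X$ consists of the regular functions
on a complex torus $T$. Its rapid decay completion consists of the
smooth functions on the maximal compact subgroup $T_u$. By \cite{HKR}
and \cite{Con} the periodic cyclic homologies of these algebras are
the De Rham cohomologies of $T$ and $T_u$, and restriction gives an
isomorphism
\[ HP_* (\mc O(T)) \to HP_* (C^\infty (T_u)) . \]
This can be explained in two ways. On the spectral side, $T$ retracts
onto $T_u$. On the side of the lattice, the De Rham complex splits
into Fourier modes, and the nonzero modes are contracted by homotopies
of polynomial growth. So all the cohomology lives on a bounded part
of $X$, where the two algebras cannot be told apart.

Solleveld \cite[Theorem 2]{Sol1} extended this isomorphism to affine
Hecke algebras:

\begin{thm}\label{thm:1}
For every affine Hecke algebra $\mc H$, with Schwartz completion
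$\mc S$, the natural map $\iota : HP_* (\mc H) \to HP_* (\mc S)$ is
bijective.
\end{thm}

The proofs known to us are all spectral. The original one stratifies
the duals of $\mc H$ and $\mc S$ by means of the Plancherel theorem of
Delorme and Opdam \cite{DO} and the Langlands classification. It then
compares the strata using the theory of finite type algebras
\cite{KNS,BN}, excision \cite{CQ} and topological $K$-theory. This
method was developed further in \cite[Section 3.4]{Sol2} and in
\cite{Sol3}, where it also covers reductive $p$-adic groups. In
\cite{Sol4} the Hochschild homologies of both algebras are described
with families of representations.

We follow the second explanation, and need none of these tools. Apart
from basic facts on alcoves, the only results that we quote are the
Cartan homotopy formula and the defining properties of Whitney forms.
The root datum is arbitrary and the parameters may be unequal. Their
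positivity is never used, so the theorem holds for all nonzero complex
parameters.

The plan is as follows. The algebra $\mc H$ acts on the chains of the
apartment with coefficients in $\mc H$. An odd operator $F$ which
almost commutes with this action, and whose square is almost 1, yields
endomorphisms of $HP_* (\mc H)$ and of $HP_* (\mc S)$. We start with
the boundary operator plus the contraction towards the origin, for
which these are the identity (once the empty simplex is left out).
Then we damp the long jumps of $F$ until only jumps of bounded length
remain. At that point the endomorphism of $HP_* (\mc S)$ factors
through $HP_* (\mc H)$, and this provides the inverse of $\iota$.

Most of the ingredients have a history. Operators of this kind, and the
device of moving the base point, come from Julg--Valette \cite{JV} and
Kasparov--Skandalis \cite{KS}. Our homotopy is modelled on those of
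Lafforgue \cite{Laf1,Laf2}, who conjugates a boundary operator and a
contraction by exponential weights; see \cite{Pus} for a use of this
in cyclic theory. The complex of $\mc H$-bimodules and the idea of
contracting it with polynomial bounds are due to Opdam and Solleveld
\cite{OS}, following Meyer \cite{Mey}. The character in Proposition
\ref{prop:4} is a variant of that of Nistor \cite{Nis}, built from
Cuntz's free product \cite{Cun} and Goodwillie's argument \cite{Goo}.
What we have not seen elsewhere is a damping which ends at an operator
with bounded jumps, together with a class of matrices in which it makes
sense for $\mc H$ and $\mc S$ at once.
\\[2mm]

Let us fix the notation. Let $(X,Y,R_0,R_0^\vee)$ be a root datum with
$X \neq 0$, with positive roots $R_0^+$ and Weyl group $W_0$. The group
$W = X \rtimes W_0$ acts on $E = X \otimes \mh R$. The walls are the
hyperplanes on which a coroot takes a given integer value, and
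$\al \subset E$ is the fundamental alcove, so $0 \in \overline \al$.
We have $W = W^{\mr{aff}} \rtimes \Omega$, where $\Omega$ is the
stabilizer of $\al$ and $W^{\mr{aff}}$ is generated by the simple
reflections $s$, those in the walls of $\al$. The length $l(w)$ counts
the walls between $\al$ and $w \al$. Given a label function $q$, put
$\xi_s = q(s)^{1/2} - q(s)^{-1/2}$. The algebra $\mc H$ has a basis
$\{ N_w : w \in W \}$ of invertible elements, with
\[ N_v N_w = N_{vw} \;\text{ if }\; l(vw) = l(v) + l(w) , \qquad
   N_s^2 = 1 + \xi_s N_s . \]
We write $\| \cdot \|_1$ for the $\ell^1$-norm in this basis, and
likewise on tensor powers of $\mc H$.

Choose a basis $\{ \beta_i \}$ of $Y \cap R_0^\perp$ and put
\[ \Phi = R_0^\vee \cup \{ \pm \beta_i \} , \qquad
   \| y \| = \max_{\alpha \in \Phi} \alpha (y) , \qquad
   |w| = l(w) + \sum\nolimits_i |\beta_i (w(0))| . \]
Then $\| \cdot \|$ is a $W_0$-invariant norm on $E$, each
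$w \mapsto \beta_i (w(0))$ is a homomorphism, and $1 + |w|$ is
comparable to $1 + \| w(0) \|$. The Schwartz algebra $\mc S$ is the
completion of $\mc H$ for the norms $\sum_w |c_w| (1+|w|)^n$ of
$\sum_w c_w N_w$, see \cite{Opd,OS}. (For semisimple root data
$|w| = l(w)$.) The completed projective tensor power
$\mc S^{\widehat \otimes k}$ is the space of rapidly decreasing
functions on $W^k$.

Below, constants $C$ and those implied by $O(\cdot)$ never depend on
the varying group elements or simplices. The first lemma shows in
particular that $\mc S$ is an algebra. It goes back to Lusztig's
bound on structure constants \cite[\S 7]{Lus}.

\begin{lem}\label{lem:2}
The product $N_v N_w$ involves only $N_u$ with $|u| \leq |v| + |w|$,
and $\| N_v N_w \|_1 \leq C (1+|v|)^C$.
\end{lem}
\emph{Proof.}
We have $N_s N_w = N_{sw}$ if $l(sw) > l(w)$, and otherwise there is
an extra term $\xi_s N_w$. This gives the first claim.

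For the second we may assume $v \in W^{\mr{aff}}$. Let a point $p$ run
along a generic segment from $\al$ to $v^{-1} \al$. It crosses $l(v)$
walls one by one, which gives a reduced expression for $v$. Expand
$N_v N_w$ accordingly, one $N_s$ at a time, and keep track of a term
with a generic point $y$ that starts in $w \al$. When $p \in u \al$
and $y \in w' \al$, with $u \in W^{\mr{aff}}$ and
$w' \in W^{\mr{aff}} w$, the term is a multiple of $N_{u^{-1} w'}$.
An extra term arises when $p$ crosses a wall towards the side of $y$,
and it corresponds to reflecting $y$ in that wall.

Use the direction of the segment to define positivity of coroots, and
count the positive coroots that are negative on $y - p$. The motion of
$p$ never lowers this number. Every reflection of $y$ raises it, since
$l(s_\alpha u) > l(u)$ in $W_0$ when $\alpha$ and $u^{-1} \alpha$ are
positive. So a term involves at most $|R_0^+|$ reflections. Hence there
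are at most $(1 + l(v))^{|R_0^+|}$ terms, with bounded coefficients.
$\qquad \Box$
\\[2mm]

By a \emph{half-space} we always mean a set
$\{ y \in E : \alpha (y) \leq n \}$ with $\alpha \in \Phi$ and
$n \in \mh Z$. Their boundaries cut $E$ into polytopes. Let $\Sigma$ be
the set of simplices of the barycentric subdivision, including the empty
simplex $\emptyset$ of dimension $-1$. We order the vertices of a
simplex by the dimensions of the corresponding polytopes. Then $W$
preserves these orderings, and $(\mh C \Sigma, \partial)$ is the
augmented chain complex of $E$. Let $z_\sigma$ be the barycentre of
$\sigma$, with $z_\emptyset = 0$, and put
\[ r_\sigma = 1 + \| z_\sigma \| , \qquad
   \Delta (\tau,\sigma) = 1 + \| z_\tau - z_\sigma \| . \]

Choose representatives $\rho \subset \overline \al$ for the finitely
many $W$-orbits in $\Sigma$. For $\rho \neq \emptyset$ the stabilizer
$W_\rho$ is finite, and it is generated by simple reflections and
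elements of $\Omega$. So $\{ N_u : u \in W_\rho \}$ spans a finite
dimensional subalgebra $\mc H_\rho$. We put $\mc H_\emptyset = \mc H$.
For $\sigma \in W \rho$ choose $w_\sigma$ of minimal length with
$w_\sigma \rho = \sigma$, taking $w_\emptyset = 1$, and write
$|\sigma| = |w_\sigma|$. Then $1 + |\sigma|$ is comparable to
$r_\sigma$, and for $u \in W_\rho$ we have
$N_{w_\sigma u} = N_{w_\sigma} N_u$ and
$|w_\sigma u| = |\sigma| + |u|$. Therefore the bimodule
\[ M = \bigoplus\nolimits_\rho \mc H \otimes_{\mc H_\rho} \mc H \]
is free as a right module, with basis
$e_\sigma = N_{w_\sigma} \otimes 1 \; (\sigma \in \Sigma)$. We regard
its endomorphisms as matrices over $\mc H$, by
$T e_\sigma = \sum_\tau e_\tau T_{\tau \sigma}$, and we denote the left
action of $\mc H$ by $\pi$. The entries of $\pi (a)$ in the block of
$\rho$ lie in $\mc H_\rho$.

We identify $M$ with $\mh C \Sigma \otimes \mc H$ by sending
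$N_w \otimes a$, in the summand of $\rho$, to $w \rho \otimes N_w a$.
Let $f_s$ be the folding of $E$ along the wall of $s$, which is the
identity on the side of $\al$ and equals $s$ on the other side. Then
\begin{equation}\label{eq:1}
\pi (N_\omega) = \omega \otimes N_\omega \quad (\omega \in \Omega) ,
\qquad \pi (N_s) = s \otimes N_s + \xi_s (1 - f_s) \otimes 1 .
\end{equation}
Indeed, evaluate the last expression on $w \rho \otimes N_w$. If
$l(sw) > l(w)$ then $f_s w \rho = w \rho$, and we get
$s w \rho \otimes N_{sw}$. Otherwise $f_s w \rho = s w \rho$, and we
get $s w \rho \otimes N_{sw} + \xi_s w \rho \otimes N_w$. In particular
$\pi$ commutes with $\partial \otimes 1$.
\\[2mm]

Next we specify which matrices we allow. Consider a family of matrices
$T(v)$ indexed by $v = (v_1, \ldots, v_k) \in W^k$, and put
$|v| = \sum_i |v_i|$. We say that it has \emph{order} $-m$ if there is
a $C$ such that for all $v$, all $\sigma$ and all $j \geq 0$:
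\begin{itemize}
\item[(A)] if $N_u$ occurs in $T(v)_{\tau \sigma}$, then
$|\tau| + |u| \leq |\sigma| + C (1+|v|)$;
\item[(B)] $\sum_{\tau : |\tau| \geq |\sigma| - j}
\| T(v)_{\tau \sigma} \|_1 \leq C (1+j+|v|)^C (1+|\sigma|)^{-m}$.
\end{itemize}
Thus long entries are permitted, but only for long jumps towards the
origin. A single matrix is the case $k = 0$, and the order of a linear
map $\phi$ on $\mc H$ is that of the family $\phi (N_v)$. By Lemma
\ref{lem:2}, $\pi$ has order 0. We also admit entries in $\mc H [t]$.
Then we require (A) and (B) for each derivative with respect to $t$,
uniformly in $t \in [0,1]$. From now on we put $m_0 = \dim E + 1$.

\begin{lem}\label{lem:3}
\textup{(a)} If $T(v)$ and $T'(v')$ have orders $-m$ and $-m'$, then
the family $T(v) T'(v')$ has order $-m-m'$.\\
\textup{(b)} If the orders of the families $T_0, \ldots, T_n$ add up to
$-m_0$ or less, then
\[ \Tr (T_0 \otimes \cdots \otimes T_n) =
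\sum_{\sigma_0, \ldots, \sigma_n} (T_0)_{\sigma_0 \sigma_1} \otimes
(T_1)_{\sigma_1 \sigma_2} \otimes \cdots \otimes
(T_n)_{\sigma_n \sigma_0} \]
converges absolutely, in a finite dimensional subspace of
$\mc H^{\otimes n+1}$. As a function of the combined index $v \in W^k$
it defines a linear map $\mc H^{\otimes k} \to \mc H^{\otimes n+1}$,
which extends continuously to
$\mc S^{\widehat \otimes k} \to \mc S^{\widehat \otimes n+1}$.
\end{lem}
\emph{Proof.}
In both parts let $L$ be the sum of the numbers $C(1+|v|)$ in (A) for
all the factors.

(a) Property (A) follows from Lemma \ref{lem:2}. Consider a nonzero
term $T_{\upsilon \tau} T'_{\tau \sigma}$ with
$|\upsilon| \geq |\sigma| - j$. By (A) the numbers
$|\upsilon|, |\tau|, |\sigma|$ are within $j + L$ of each other, and
the $N_u$ in both entries have $|u| \leq j + 2L$. So multiplying the
entries costs at most a power of $1+j+L$ in norm, by Lemma \ref{lem:2},
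and so does replacing $1 + |\tau|$ by $1 + |\sigma|$. Now apply (B)
twice, with $j+L$ in place of $j$.

(b) Suppose that $N_{u_0} \otimes \cdots \otimes N_{u_n}$ occurs in the
term of $(\sigma_0, \ldots, \sigma_n)$. Adding the inequalities (A)
around this closed path shows that $\sum_i |u_i| \leq L$ and that the
$|\sigma_i|$ are within $L$ of each other. By (B) with $j = L$, the
terms with a given $\sigma_0$ have total norm at most
$C (1+L)^C (1+|\sigma_0|)^{-m_0}$. This is summable over $\sigma_0$.
Thus the trace is supported in total length $O(1+|v|)$ and its norm is
polynomial in $|v|$, which gives the continuity.
$\qquad \Box$
\\[2mm]

The same estimates apply to derivatives in $t$, so traces may be
differentiated term by term.

For an algebra $R$ let $R^+$ be $R$ with a unit adjoined, and put
$C_0 (R) = R$ and $C_n (R) = R^+ \otimes R^{\otimes n}$. Then
$HP_* (R)$ is the homology of $\prod_n C_n (R)$ for the differential
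$b + B$. For $\mc S$ the tensor products are completed. A derivation
$D$ of $R$ acts on $C(R)$ by the Leibniz rule, say as $L_D$. The Cartan
homotopy formula \cite[\S 4.1]{Lod} states that
\begin{equation}\label{eq:2}
L_D = (b+B) I_D + I_D (b+B) .
\end{equation}
In each degree $I_D$ is a finite signed sum of operations of the
following kind: apply $D$ to one factor, permute cyclically, and then
multiply two neighbours or insert a 1.

A \emph{cycle} $(\phi,F)$ consists of matrices indexed by a subset of
$\Sigma$, graded by the parity of the dimension. Here $\phi$ is a
homomorphism from $\mc H$ to the even matrices and $F$ is an odd
matrix. We require that both have order 0, and that $F^2 - 1$ and
$[F,\phi]$ have order $-1$.

\begin{prop}\label{prop:4}
For $A = \mc H$ and $A = \mc S$, every cycle determines an endomorphism
$\ch_A (\phi,F)$ of $HP_* (A)$, with the following properties.
\begin{itemize}
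\item[\textup{(a)}] If the cycle depends on $t$, then $\ch_A$ is the
same at $t = 0$ and at $t = 1$.
\item[\textup{(b)}] $\ch_A$ is additive for block diagonal sums. It
vanishes if $F^2 = 1$ and $[F,\phi] = 0$. It is $-\mr{id}$ for the
cycle $(\mr{id}_{\mc H},0)$ indexed by $\{ \emptyset \}$.
\item[\textup{(c)}] If one finite dimensional subspace of $\mc H$
contains the entries of $F$ and of all $\phi (a)$, then there is a map
$\gamma : HP_* (\mc S) \to HP_* (\mc H)$ with
$\gamma \iota = \ch_{\mc H} (\phi,F)$ and
$\iota \gamma = \ch_{\mc S} (\phi,F)$.
\end{itemize}
\end{prop}
\emph{Proof.}
Let $QA$ be the (nonunital) free product of two copies of $A$. We write
their elements as $a$ and $\bar a$, and put $\delta a = a - \bar a$.
Then $QA \cong \bigoplus_k C_k (A)$ via the words
$a_0 \, \delta a_1 \cdots \delta a_k$, and the product is determined by
\[ (\delta a) a' = \delta (a a') - a \, \delta a' +
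   \delta a \, \delta a' . \]
So $C_n (QA)$ is a direct sum of tensor powers of $A$. For $A = \mc S$
we complete each summand. Let $C^{(m)} (A) \subset C(QA)$ be the
subcomplex formed by the summands with at least $m$ symbols $\delta$.
The quotient $C^{(m)} (A) / C^{(m+1)} (A)$ is the weight $m$ part of
the complex of a graded algebra, namely the one obtained by dropping
the term $\delta a \, \delta a'$ from the product. By \eqref{eq:2} for
the grading derivation, it has no periodic homology if $m > 0$. Hence
$C^{(m_0)} (A) \to C^{(1)} (A)$ induces an isomorphism on $HP_*$. The
difference of the chain maps induced by $a \mapsto a$ and by
$a \mapsto \bar a$ lands in $C^{(1)} (A)$. Thus we obtain a map
\begin{equation}\label{eq:3}
HP_* (A) \to HP_* \big( C^{(1)} (A) \big) \cong
HP_* \big( C^{(m_0)} (A) \big) ,
\end{equation}
compatible with the inclusion $\mc H \to \mc S$.

Now write $\phi = \phi_+ + \phi_-$ and $F = F_+ + F_-$, where the index
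$+$ (or $-$) means restriction to the even (or odd) columns. As
$F_\pm^2 = 0$, the matrix
\[ U = (1 - F_-)(1 + F_+)(1 - F_-) = F_+ - F_- + (1 - F^2)(1 - F_-) \]
has the inverse $(1 + F_-)(1 - F_+)(1 + F_-)$, and both have order 0.
The right hand side shows that $U \phi_+ - \phi_- U$ has order $-1$. Let
$\mc L$ be the algebra of matrices of order 0, and define a homomorphism
\[ f : Q \mc H \to \mc L , \qquad f(a) = \phi_+ (a) , \qquad
   f(\bar a) = U^{-1} \phi_- (a) U . \]
Then $f \circ \delta$ has order $-1$. By Lemma \ref{lem:3}(a), $f$ sends
the words with $k$ symbols $\delta$ to families of order $-k$.

The tensors whose orders add up to $-m_0$ or less span a subcomplex of
$C(\mc L)$. On it $\Tr$ is defined, the adjoined unit being read as the
identity matrix over $\mc H^+$. By absolute convergence $\Tr$ commutes
with $b$ and $B$. So
\begin{equation}\label{eq:4}
\Tr \circ C(f) : C^{(m_0)} (\mc H) \to C(\mc H)
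\end{equation}
is a chain map. By Lemma \ref{lem:3}(b) it extends continuously, summand
by summand, to a chain map $C^{(m_0)} (\mc S) \to C(\mc S)$. We define
$\ch_A (\phi,F)$ as \eqref{eq:3} followed by the induced map on $HP_*$.

(a) The derivation $D = d/dt$ of $\mc L$ preserves orders, and
$\frac{d}{dt} \Tr = \Tr \circ L_D$. By \eqref{eq:2}, the operator
$\int_0^1 \Tr \circ I_D \circ C(f) \, dt$ is a chain homotopy between
the maps \eqref{eq:4} at $t = 0$ and at $t = 1$. It extends to $\mc S$
by Lemma \ref{lem:3}.

(b) Additivity holds already for \eqref{eq:4}. In the second case
$f \circ \delta = 0$, so \eqref{eq:4} vanishes. In the third case
$f(a) = 0$ and $f(\bar a) = a$. Then \eqref{eq:4} is defined on all of
$C(QA)$, and $\ch_A$ is induced by $0 - \mr{id}$.

(c) On each summand of $C^{(m_0)} (\mc H)$, the map \eqref{eq:4} involves
only products of a bounded number of entries of $F$ and of the
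$\phi (a)$. So its image lies in a finite dimensional subspace of
$C(\mc H)$. That subspace is closed in $C(\mc S)$, so the extension of
\eqref{eq:4} maps $C^{(m_0)} (\mc S)$ to $C(\mc H)$. Composing with
\eqref{eq:3} gives $\gamma$.
$\qquad \Box$
\\[2mm]

It remains to construct a suitable cycle, and this is a matter of
Euclidean geometry. For $K \subset E$ write $\tau \prec_K \sigma$ if
every half-space containing $K$ and $\sigma$ also contains $\tau$. This
relation is transitive, and it holds if $\tau$ is a face of $\sigma$. A
matrix $T$ over $\mh C$ or $\mh C[t]$ is \emph{$K$-inward} if
$T_{\tau \sigma} \neq 0$ implies $\tau \prec_K \sigma$. We let it act on
$M$ as $T \otimes 1$. Except in the next lemma we denote this operator
by $T$ as well, and call the $T_{\tau \sigma}$ its scalar entries.

\begin{lem}\label{lem:5}
Let $T$ be $K$-inward, with $K \subset \overline \al$ bounded and
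nonempty. Then
$(T \otimes 1)_{\tau \sigma} = T_{\tau \sigma} N_{w_\tau^{-1} w_\sigma}$.
Moreover $T \otimes 1$ has order $-m$ if and only if $T$ and each of its
$t$-derivatives satisfy an estimate
\[ |T_{\tau \sigma}| \leq C \Delta (\tau,\sigma)^C r_\sigma^{-m} . \]
\end{lem}
\emph{Proof.}
Let $\tau \prec_K \sigma$ and $u = w_\tau^{-1} w_\sigma$. By the
minimality of $w_\sigma$, a wall separates $\al$ from $w_\sigma \al$ if
and only if its closed side containing $\al$ does not contain $\sigma$.
So every wall between $\al$ and $w_\tau \al$ lies between $\al$ and
$w_\sigma \al$. This means that $l(w_\sigma) = l(w_\tau) + l(u)$, whence
$N_{w_\sigma} = N_{w_\tau} N_u$. As
$e_\sigma = \sigma \otimes N_{w_\sigma}$, the formula for the entries
follows.

Up to a bounded error, $\beta_i (z_\tau)$ lies between 0 and
$\beta_i (z_\sigma)$. Hence $|u| = |\sigma| - |\tau| + O(1)$, which gives
(A). Finally $1 + |u|$ is comparable to $\Delta (\tau,\sigma)$, and the
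number of $\tau$ with $\Delta (\tau,\sigma) \leq j$ is bounded by a
polynomial in $j$. So (B) is equivalent to the stated estimate.
$\qquad \Box$
\\[2mm]

In particular $\partial$ has order 0. We now contract it along straight
lines.

\begin{lem}\label{lem:6}
There are $\{x\}$-inward matrices $h_x \; (x \in E)$, raising the
dimension by one, such that
\begin{itemize}
\item[\textup{(a)}] $\partial h_x + h_x \partial = 1$, $h_x^2 = 0$ and
$w h_x w^{-1} = h_{wx}$ for $w \in W$;
\item[\textup{(b)}] if $\sigma \neq \emptyset$ and
$(h_x)_{\tau \sigma} \neq 0$, then $z_\tau$ is within a bounded distance
of the segment from $x$ to $z_\sigma$;
\item[\textup{(c)}] for $x, x' \in \overline \al$, $h_x$ has order $0$
and $h_x - h_{x'}$ has order $-1$.
\end{itemize}
\end{lem}
\emph{Proof.}
Let $\lambda_p$ be the piecewise affine barycentric coordinate of a
vertex $p$. The Whitney form of $\tau = (p_0, \ldots, p_k)$ is
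\[ \eta_\tau = k! \sum\nolimits_i (-1)^i \lambda_{p_i} \,
d\lambda_{p_0} \wedge \cdots \wedge \widehat{d \lambda_{p_i}} \wedge
\cdots \wedge d\lambda_{p_k} . \]
These forms are uniformly bounded, and $\eta_\tau$ restricts to zero on
every simplex that does not contain $\tau$. They satisfy
$\int_\tau \eta_\tau = 1$ and
$d \eta_\tau = \sum_\sigma \partial_{\tau \sigma} \eta_\sigma$, see
\cite[\S IV.27]{Whi}. For any affine $k$-simplex $c$ in $E$ put
\[ \Pi c = \sum\nolimits_{\dim \tau = k} \Big( \int_c \eta_\tau \Big)
   \tau , \qquad \Pi \emptyset = \emptyset . \]
By Stokes' theorem and $\sum_p \lambda_p = 1$ this is a chain map. It is
$W$-equivariant, it fixes the simplices of $\Sigma$, and $\Pi c$ is
supported in every subcomplex containing $c$.

Let $[x,\sigma]$ be the affine simplex obtained by putting $x$ in front
of the vertices of $\sigma$. Define
\[ g_x \sigma = \Pi [x,\sigma] , \qquad
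   g_{x,x'} \sigma = \Pi [x,x',\sigma] . \]
Half-spaces are convex subcomplexes, so these matrices are
$\{x\}$-inward and $\{x,x'\}$-inward, respectively. The formula for the
boundary of a simplex gives
\[ \partial g_x + g_x \partial = 1 , \qquad
   g_{x'} - g_x = \partial g_{x,x'} - g_{x,x'} \partial . \]

Fix $x, x' \in \overline \al$ and let $\sigma \neq \emptyset$. The
simplices $[x,\sigma]$ and $[x,x',\sigma]$ have size $O(r_\sigma)$ in one
direction and bounded size in the others. So the pullback of $\eta_\tau$
to the standard simplex has density $O(r_\sigma)$. Let $\theta$ be the
barycentric coordinate of $x$ in the first case, and the sum of those of
$x$ and $x'$ in the second. The corresponding point of $E$ is
$(1-\theta) z_\sigma + O(1)$. Hence the pullback is supported where
$\theta = O(\Delta / r_\sigma)$, with $\Delta = \Delta (\tau,\sigma)$.
This region has measure $O(\Delta / r_\sigma)$ in the first case and
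$O(\Delta^2 / r_\sigma^2)$ in the second. Therefore
\[ (g_x)_{\tau \sigma} = O(\Delta) , \qquad
   (g_{x,x'})_{\tau \sigma} = O(\Delta^2 / r_\sigma) . \]
By Lemmas \ref{lem:5} and \ref{lem:3}(a), $g_x$ has order 0 and
$g_x - g_{x'}$ has order $-1$.

So $g_x$ has all the required properties, except perhaps $g_x^2 = 0$.
They pass to $h_x = g_x \partial g_x$, and $h_x^2 = 0$ because
$\partial g_x g_x \partial = \partial g_x (1 - \partial g_x) = 0$.
$\qquad \Box$
\\[2mm]

Now comes the damping. The depth of $x$ in a half-space
$H = \{ \alpha \leq n \}$ is $d_x (H) = \max (0, n - \alpha (x))$. For
$\sigma \neq \emptyset$ put
\[ d_x (\sigma) = \max \big( 1, \max\nolimits_{H \not\supset \sigma}
   d_x (H) \big) . \]
Since $H \supset \sigma$ if and only if $z_\sigma \in H$, this number
differs from $\| z_\sigma - x \|$ by at most 1. For nonempty $\tau$ and
$\sigma$ we define
\begin{equation}\label{eq:5}
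\mu_x (\tau,\sigma) = \prod_{H \supset \tau ,\; H \not\supset \sigma}
\Big( 1 - t \, \frac{d_x (H)}{d_x (\sigma)} \Big) .
\end{equation}
We put $\mu_x (\tau,\sigma) = 1 - t$ if exactly one of the two simplices
is empty, and $\mu_x (\emptyset,\emptyset) = 1$. Let $F_{x,t}$ be the
$\{x\}$-inward matrix with scalar entries
$\mu_x (\tau,\sigma) (\partial + h_x)_{\tau \sigma}$. We abbreviate
$h = h_0$ and $F_t = F_{0,t}$, so that $F_0 = \partial + h$.

\begin{lem}\label{lem:7}
\textup{(a)} $(\pi,F_t)$ is a cycle depending on $t$.\\
\textup{(b)} The row and the column of $\emptyset$ in $F_1$ vanish, and
the entries of $F_1$ span a finite dimensional subspace of $\mc H$.
\end{lem}
\emph{Proof.}
(a) The product \eqref{eq:5} has $O(\Delta)$ factors $1 - ct$ with
$c \in [0,1]$, where $\Delta = \Delta (\tau,\sigma)$. So its $k$-th
derivative is $O(\Delta^k)$. If each $c$ moves by at most $\epsilon$
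within $[0,1]$, that derivative changes by $O(\epsilon \Delta^{k+1})$.
We apply this twice.

First let $x, x' \in \overline \al$. Replacing $x$ by $x'$ changes
$d_x (H)$ and $d_x (\sigma)$ by at most $\| x - x' \|$, so it changes each
$c$ by $O(1 / r_\sigma)$. Together with Lemmas \ref{lem:5} and
\ref{lem:6}(c) this shows that
\begin{equation}\label{eq:6}
F_{x,t} \text{ has order } 0 , \qquad
F_{x,t} - F_{x',t} \text{ has order } -1 .
\end{equation}

Secondly let $x = 0$, drop it from the notation, and let
$\upsilon \prec \tau \prec \sigma$ be nonempty simplices. Only half-spaces
containing 0 contribute to \eqref{eq:5}. For these
$H \supset \sigma \Rightarrow H \supset \tau \Rightarrow H \supset
\upsilon$. So $d(\tau) \leq d(\sigma)$, and $\mu (\upsilon,\sigma)$ arises
from $\mu (\upsilon,\tau) \mu (\tau,\sigma)$ by replacing the denominator
$d(\tau)$ with $d(\sigma)$. This changes each $c$ by at most
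$1 - d(\tau) / d(\sigma) = O(\Delta (\tau,\sigma) / r_\sigma)$. Hence
\[ \nu (\upsilon,\tau,\sigma) =
   \mu (\upsilon,\tau) \mu (\tau,\sigma) - \mu (\upsilon,\sigma) \]
and each of its derivatives admit a bound
$C \Delta (\upsilon,\tau)^C \Delta (\tau,\sigma)^C / r_\sigma$. If one of
the three simplices is empty this holds too, because then
$\Delta (\upsilon,\tau) \Delta (\tau,\sigma) \geq r_\sigma$. Since
$F_0^2 = 1$ and $\mu (\sigma,\sigma) = 1$, the scalar entries satisfy
\[ (F_t^2 - 1)_{\upsilon \sigma} = \sum\nolimits_\tau
\nu (\upsilon,\tau,\sigma) (F_0)_{\upsilon \tau} (F_0)_{\tau \sigma} . \]
So they, and each of their derivatives, are dominated by the entries of a
product of two nonnegative inward matrices, of orders 0 and $-1$. By
Lemmas \ref{lem:3}(a) and \ref{lem:5}, $F_t^2 - 1$ has order $-1$.

We turn to the commutators. By construction
$w F_{x,t} w^{-1} = F_{wx,t}$. For a simple reflection $s$, take
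$x \in \overline \al$ on its wall. Then $F_{x,t}$ commutes with $s$. Being
$\{x\}$-inward, it preserves the chains on either closed side of the wall,
so it also commutes with $f_s$. Thus \eqref{eq:1} gives
\[ [F_t, \pi (N_s)] = [F_t - F_{x,t}, \pi (N_s)] , \qquad
[F_t, \pi (N_\omega)] = (F_t - F_{\omega (0),t}) \pi (N_\omega) \]
for $\omega \in \Omega$. By \eqref{eq:6} each of these matrices has order
$-1$.

Fix a finite symmetric generating set of $\Omega$. Every $N_v$ is a product
of $O(1+|v|)$ factors $N_g$: first those from a reduced expression in
$W^{\mr{aff}}$, and then generators of $\Omega$. By the Leibniz rule,
$[F_t, \pi (N_v)]$ is a sum of $O(1+|v|)$ terms
\[ \pi (N_{v'}) \, [F_t, \pi (N_g)] \, \pi (N_{v''}) , \qquad
   |v'| + |v''| = O(1+|v|) . \]
Only finitely many $g$ occur, so $[F_t,\pi]$ has order $-1$ by Lemma
\ref{lem:3}(a).

(b) The first claim holds by definition. Suppose that
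$(F_1)_{\tau \sigma} \neq 0$. By Lemma \ref{lem:6}(b),
$z_\tau = \lambda z_\sigma + O(1)$ for some $\lambda \in [0,1]$. If
$d(\sigma) = 1$, then $z_\sigma$ and $z_\tau$ are bounded. Otherwise pick
$H \not\supset \sigma$ with $d(H) = d(\sigma)$. Then
$H \not\supset \tau$, for else \eqref{eq:5} would have the factor $1 - t$.
Hence $\| z_\tau \| > d(H) \geq \| z_\sigma \| - 1$, so that
$(1 - \lambda) \| z_\sigma \| = O(1)$. In both cases
$\Delta (\tau,\sigma)$ is bounded. This leaves finitely many possibilities
for $w_\tau^{-1} w_\sigma$, and we conclude with Lemma \ref{lem:5}.
$\qquad \Box$
\\[2mm]

\emph{Proof of Theorem \ref{thm:1}.}
Let $A$ be $\mc H$ or $\mc S$. We first show that $\ch_A (\pi,F_0) = 0$.
Put
\[ \pi_t (a) = \pi (a) + t \, [h, \pi (a)] \, \partial . \]
As $\partial$ commutes with $\pi$ and $\partial h \partial = \partial$, we
have $\partial [h, \pi (a)] \partial = 0$. It follows that $\pi_t$ is a
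homomorphism which commutes with $\partial$. It agrees with $\pi$ up to
order $-1$, because $[h,\pi] = [F_0,\pi]$. So $(\pi_t,F_0)$ is a cycle
depending on $t$. At $t = 1$ we find
\[ \pi_1 (a) = \partial \, \pi (a) \, h + h \, \pi (a) \, \partial , \]
and this commutes with $h$ since $h^2 = 0$. Thus $\pi_1$ commutes with
$F_0$, while $F_0^2 = 1$. By Lemma \ref{lem:7}(a) and Proposition
\ref{prop:4}(a,b),
\[ \ch_A (\pi,F_1) = \ch_A (\pi,F_0) = \ch_A (\pi_1,F_0) = 0 . \]

By Lemma \ref{lem:7}(b), $(\pi,F_1)$ is the block diagonal sum of the cycle
$(\mr{id}_{\mc H},0)$ indexed by $\{ \emptyset \}$ and a cycle $(\pi',F')$
indexed by the nonempty simplices. Proposition \ref{prop:4}(b) now gives
\[ \ch_A (\pi',F') = \mr{id} . \]
The entries of $F'$ span a finite dimensional space, and those of all the
$\pi' (a)$ lie in the finite dimensional space
$\sum_{\rho \neq \emptyset} \mc H_\rho$. So Proposition \ref{prop:4}(c)
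provides a map $\gamma : HP_* (\mc S) \to HP_* (\mc H)$ with
$\gamma \iota = \mr{id}$ and $\iota \gamma = \mr{id}$.
$\qquad \Box$

\end{document}
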